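\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\OO{\mathcal{O}}
\def\H{\mathrm{H}}
\def\Fl{\mathrm{Fl}}
\def\Gr{\mathrm{Gr}}
\def\NS{\mathrm{NS}}

\begin{document}

\title{Realizations of surface classes in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hodge index theorem restricts the homology classes of irreducible surfaces. Huang, Huh, Micha\l ek, Wang, and Wang proved that, up to a multiple, it is the only restriction on effective classes in a product of projective spaces. They conjectured that, up to multiples and limits, the same holds for universally pseudoeffective classes on every smooth projective variety. We disprove this conjecture in every dimension at least four, and we determine exactly the flag varieties $\Fl(k_1,\ldots,k_r;n)$ on which it holds:
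\begin{enumerate}[(1)]
\item those in which consecutive $k_i$ differ by at least three,
\item the varieties $\Fl(a,a+1;n)$, and
\item the variety $\Fl(1,3;4)$.
\end{enumerate}
More generally, we solve the algebraic Steenrod problem for surfaces, with rational coefficients, on every rational homogeneous variety whose marked Dynkin nodes are pairwise at distance at least three. For closer nodes, Bogomolov instability gives new obstructions. In particular, for a simple group $G$, the conjecture holds on $G/B$ if and only if $G$ has rank at most two.
\end{abstract}

\maketitle

\section{Introduction}

Schubert calculus writes the class of a subvariety of a flag variety as a nonnegative combination of Schubert classes. The converse problem is to recognize the combinations that come from irreducible subvarieties. Its first interesting case, the order and class of a congruence of lines in $\PP^3$, belongs to classical line geometry. For surfaces in a product of projective spaces, Huang, Huh, Micha\l ek, Wang, and Wang \cite{HHMWW} found that, up to a multiple, the Hodge index theorem is the whole answer. We ask how far this principle extends.

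\begin{question}\label{q:general}
On a smooth projective variety, is the Hodge index theorem the only obstruction to approximating a sufficiently positive class by multiples of classes of irreducible surfaces?
\end{question}

\begin{question}\label{q:flags}
On which flag varieties is it the only obstruction?
\end{question}

We answer Question~\ref{q:flags} in Theorem~\ref{thm:flags}, and treat other rational homogeneous varieties in Theorems~\ref{thm:far} and~\ref{thm:near}. The answer to Question~\ref{q:general} is negative, and Theorem~\ref{thm:fourfold} shows that it is negative already in the smallest possible dimension.

\begin{definition}
Let $X$ be a smooth complex projective variety, and let $\eta\in\H_4(X,\RR)$ be a real combination of algebraic cycles.
\begin{enumerate}[(1)]\itemsep 5pt
\item The class $\eta$ is \emph{realizable over $\QQ$} if it is a nonnegative rational multiple of the class of an irreducible surface. It is \emph{realizable over $\RR$} if it is a limit of such classes.
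\item The class $\eta$ satisfies the \emph{index condition} if the form $(D,D')\mapsto\int_\eta DD'$ on $\H^{1,1}(X)_\RR$ has at most one positive eigenvalue.
\item The class $\eta$ is \emph{universally pseudoeffective} if its pullback under every morphism from a smooth projective variety is pseudoeffective \cite{FL}.
\end{enumerate}
\end{definition}

By the Hodge index theorem, a class that is realizable over $\RR$ satisfies the index condition. The following converse was proposed in \cite[Conjecture 7.3]{HHMWW}.

\begin{conjecture}\label{con:main}
Every universally pseudoeffective class in $\H_4(X,\RR)$ that satisfies the index condition is realizable over $\RR$.
\end{conjecture}

The conjecture is proved in \cite{HHMWW} for products of projective spaces and for Grassmannians. On a rational homogeneous variety, Kleiman's transversality theorem \cite{Kleiman} shows that the universally pseudoeffective classes are the \emph{effective} ones, that is, the nonnegative real combinations of Schubert classes. We call an effective class \emph{Lorentzian} if it satisfies the index condition. The conjecture then says that every Lorentzian class is realizable over $\RR$.

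Let $\Fl(k_1,\ldots,k_r;n)$ be the variety of flags in $\CC^n$ with dimensions $0<k_1<\cdots<k_r<n$.

\begin{theorem}\label{thm:flags}
Conjecture~\ref{con:main} holds on $X=\Fl(k_1,\ldots,k_r;n)$ if and only if one of the following conditions is satisfied.
\begin{enumerate}[(1)]\itemsep 5pt
\item $k_{i+1}-k_i\ge3$ for all $1\le i<r$.
\item $r=2$ and $k_2=k_1+1$.
\item $X=\Fl(1,3;4)$.
\end{enumerate}
\end{theorem}

For example, let $\mathcal S_1\subseteq\mathcal S_3$ be the tautological bundles on $\Fl(1,3;5)$, and put $\omega_i=c_1(\mathcal S_i^\vee)$. The class $\eta$ with
\[
\int_\eta\omega_1^2=1,\qquad\int_\eta\omega_1\omega_3=3,\qquad\int_\eta\omega_3^2=3,\qquad\int_\eta c_2(\mathcal S_3^\vee)=0
\]
is Lorentzian. No class near $\eta$ is a multiple of the class of an irreducible surface; see Example~\ref{ex:135}.

The role of the number three is independent of the Lie type. A rational homogeneous variety $G/P$ is given by the Dynkin diagram of $G$ and a set of \emph{marked} nodes, one for each generator of the nef cone. Nodes in different components of the diagram are at infinite distance.

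\begin{theorem}\label{thm:far}
Let $G$ be semisimple, and suppose that the marked nodes of $G/P$ are pairwise at distance at least three. Then a class in $\H_4(G/P,\QQ)$ is realizable over $\QQ$ if and only if it is Lorentzian, and Conjecture~\ref{con:main} holds on $G/P$.
\end{theorem}

This applies, for instance, to every product of rational homogeneous varieties of Picard rank one. The case of projective spaces is \cite[Theorem 1.8]{HHMWW}, which we use in the proof. In the other direction, we prove the following. A \emph{leaf} is a node with exactly one neighbor.

\begin{theorem}\label{thm:near}
Let $G$ be simple. Conjecture~\ref{con:main} fails on $G/P$ in each of the following cases.
\begin{enumerate}[(1)]\itemsep 5pt
\item At least three nodes are marked, and two of them are adjacent.
\item Two marked nodes are at distance two, and they are not both leaves.
\item $G$ has type $D_4$, and its three leaves are marked.
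\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:simple}
Let $G$ be simple.
\begin{enumerate}[(1)]\itemsep 5pt
\item Conjecture~\ref{con:main} holds on $G/B$ if and only if $G$ has rank at most two.
\item Suppose that $G$ is not of type $D$ and that $G/P$ has Picard rank at least three. Then Conjecture~\ref{con:main} holds on $G/P$ if and only if the marked nodes are pairwise at distance at least three.
\end{enumerate}
\end{corollary}

Both directions are governed by the homogeneous rank two bundles attached to the nodes of the diagram. When the marked nodes are far apart, we find rational curves of any prescribed degree ratios along which the bundles at the marked nodes are projectively trivial. This gives enough maps from products of projective lines to $G/P$. When the nodes are close, certain Lorentzian classes force one of the bundles to be unstable on every approximating surface. The destabilizing subsheaf supplies a divisor that does not come from $G/P$, and this divisor violates a positivity constraint. Remark~\ref{rmk:open} lists the cases outside type $A$ that we leave undecided.

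Conjecture~\ref{con:main} is true when $\dim X\le3$, because a nef divisor class is a limit of ample classes. This bound on the dimension is optimal.

\begin{theorem}\label{thm:fourfold}
Let $S$ be a smooth projective surface with $\H^1(S,\QQ)=0$ and Picard rank at least three, and let $S^{[2]}$ be its Hilbert scheme of two points. Conjecture~\ref{con:main} fails on $S^{[2]}\times\PP^m$ for every $m\ge0$.
\end{theorem}

Besides \cite{HHMWW}, the closest earlier work is that of Coskun and Ross \cite{CR} on Grassmannians and of Nader \cite{Nader} on orthogonal Grassmannians. These papers treat integral classes of low dimension and codimension in Picard rank one, where the index condition for surfaces is vacuous. Multiples of a single Schubert class are the subject of the theory of Schur rigidity; see \cite{RT,LSY,DL}. For varieties of dimension at least three, constraints beyond the index condition are known \cite{Huh,Zeng}. Extracting divisors from an unstable rank two bundle is the method of Reider \cite{Reider}, and Lemma~\ref{lem:restriction} is an analogue for $G/P$ of the projection arguments in \cite[Section 3]{CR}.

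\subsection*{Notations}
We work over $\CC$. When a class $\eta$ or a surface is understood, $D\cdot D'$ denotes the degree of $DD'$ on it. We use the same symbol for a line bundle, its first Chern class, and their pullbacks. Realizability is preserved by pushforward, and we freely replace an irreducible surface by a resolution of it. A vector bundle on $\PP^1$ is \emph{balanced} if it is isomorphic to $\OO(d)^{\oplus r}$ for some $d$ and $r$.

\section{Schubert surfaces and Lorentzian classes}

Let $G$ be a simply connected semisimple group with set of nodes $I$. We write $i\sim j$ for adjacent nodes. For $\Sigma\subseteq I$, let $X_\Sigma$ be the homogeneous variety with marked nodes $\Sigma$, so that $X_I=G/B$. The nef cone of $X_\Sigma$ is generated by the fundamental weights $\omega_i$ for $i\in\Sigma$. We write the simple roots as
\[
\alpha_k=2\omega_k-\Omega_k,\qquad\Omega_k=\sum_{j\ne k}c_{kj}\omega_j,
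\]
where $c_{kj}\in\{1,2,3\}$ if $k\sim j$, and $c_{kj}=0$ otherwise.

Suppose that $k\notin\Sigma$ and that all neighbors of $k$ lie in $\Sigma$. Then $X_{\Sigma\cup\{k\}}\to X_\Sigma$ is a $\PP^1$-bundle. It parametrizes the rank one quotients of the direct image $V_k$ of $\omega_k$, which is a globally generated homogeneous bundle of rank two. The universal quotient is $\omega_k$, and
\[
c_1(V_k)=\Omega_k,\qquad c_2(V_k)=\omega_k(\Omega_k-\omega_k).
\]

For $i\ne j$, let $S_{ij}\subseteq G/B$ be the ruled surface $\PP(V_i)$ over the Schubert line of type $j$. On $S_{ij}$ we have $\omega_i^2=c_{ij}$ and $\omega_i\cdot\omega_j=1$, and all other products of two fundamental weights vanish. These are the Schubert surfaces of $G/B$, and $S_{ij}=S_{ji}$ when $i\not\sim j$. The Schubert surfaces of $X_\Sigma$ are the birational images of those $S_{ij}$ for which $i\in\Sigma$ and either $j\in\Sigma$ or $j\sim i$. The other $S_{ij}$ are contracted.

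We write a class in $\H_4(X_\Sigma,\RR)$ as $\eta=\sum a_{ij}[S_{ij}]$, with each Schubert surface appearing once. Forgetting marked nodes does not change the coefficients that survive. For distinct $i,j\in\Sigma$, and for a node $k$ whose neighbors are all marked, we have
\begin{equation}\label{eq:numbers}
\omega_i^2=\sum_{l\sim i}c_{il}a_{il},\qquad
\omega_i\cdot\omega_j=\begin{cases}a_{ij}+a_{ji}&\text{if }i\sim j,\\ a_{ij}&\text{otherwise,}\end{cases}\qquad
\int_\eta c_2(V_k)=\sum_{l\sim k}c_{kl}a_{lk}.
\end{equation}

Let $\eta$ be a nonzero Lorentzian class, and put $h=\sum_{i\in\Sigma}\omega_i$. Then $h^2>0$. The quotient $N_\eta$ of $\H^2(X_\Sigma,\RR)$ by the radical of the form of $\eta$ has exactly one positive eigenvalue. Its \emph{positive cone}
\[
\mathcal C=\{D\in N_\eta\mid D^2\ge0\ \text{and}\ D\cdot h\ge0\}
\]
contains every $\omega_i$. The Gram matrix of any collection of vectors in $\mathcal C$ has nonnegative entries and at most one positive eigenvalue. We apply the following result to such matrices.

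\begin{theorem}[{\cite[Theorem 1.8 and Section 7]{HHMWW}}]\label{thm:products}
On a product of projective spaces, every Lorentzian class is realizable over $\RR$, and every rational Lorentzian class is realizable over $\QQ$.
\end{theorem}

Our first lemma shows that counterexamples propagate from subdiagrams. For $J\subseteq I$, let $Z_J\subseteq X_\Sigma$ be the orbit of the base point under the Levi subgroup $L$ with nodes $J$. It is the homogeneous variety with diagram $J$ and marked nodes $\Sigma\cap J$. Let
\[
\rho:\H_4(X_\Sigma,\RR)\longrightarrow\H_4(Z_J,\RR)
\]
be the linear map that keeps the coefficients $a_{ij}$ with $i,j\in J$.

\begin{lemma}\label{lem:restriction}
The map $\rho$ preserves realizability over $\RR$. Consequently, if Conjecture~\ref{con:main} fails on $Z_J$, then it fails on $X_\Sigma$.
\end{lemma}

\begin{proof}
Let $U$ be the unipotent radical of the parabolic subgroup with Levi factor $L$ that contains the opposite Borel subgroup. The set $UZ_J$ is open in $X_\Sigma$, and it has an $L$-equivariant retraction $p:UZ_J\to Z_J$ given by $uz\mapsto z$. Fix a Schubert surface $S_{ij}\subseteq Z_J$. Let $C_J\subseteq Z_J$ and $C\subseteq X_\Sigma$ be the opposite Schubert cells of codimension two that are dual to it. Then $p^{-1}(C_J)=UC_J=C$.

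Let $Y\subseteq X_\Sigma$ be an irreducible surface with coefficients $a_{ij}$, and let $g\in G$ be general. Resolve $p|_{gY}$ to a morphism $q:Y'\to Z_J$. Choose a dense open subset $Y^\circ\subseteq Y'$ that maps isomorphically into $gY\cap UZ_J$. By Kleiman's theorem, for general $l\in L$, the scheme $q^{-1}(l\overline{C_J})$ is finite and reduced, and it lies in $Y^\circ\cap q^{-1}(lC_J)$. Its points correspond to those of $gY\cap lC$, and there are $a_{ij}$ of them. Thus $q_*[Y']=\rho[Y]$, which proves the first assertion.

The pushforward to $X_\Sigma$ of a Lorentzian class $\eta$ on $Z_J$ is Lorentzian, and its image under $\rho$ is $\eta$. The second assertion follows.
\end{proof}

Our second lemma is a form of the standard smoothing of free rational curves.

\begin{lemma}\label{lem:gluing}
Let $M$ be a smooth projective $G$-variety with a dense orbit $M^\circ$, and let $\gamma_1,\gamma_2:\PP^1\to M$ be maps whose images meet $M^\circ$. Then there is a map $\gamma:\PP^1\to M$ whose image meets $M^\circ$ and whose class is the sum of the classes of $\gamma_1$ and $\gamma_2$. If finitely many equivariant bundles are balanced along both $\gamma_1$ and $\gamma_2$, we may choose $\gamma$ so that they are balanced along $\gamma$.
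\end{lemma}

\begin{proof}
The vector fields of $G$ generate $T_M$ on $M^\circ$, so each $\gamma_i^*T_M$ is globally generated. Translate the two curves so that they meet at a point of $M^\circ$. The resulting map from a nodal union $C$ of two copies of $\PP^1$ can be smoothed \cite[Theorem II.7.6]{Kollar}. Let $\gamma$ be a general member of a smoothing.

If $E$ is balanced on both components of $C$, then $\mathcal End(E)$ is trivial on $C$. Hence $\H^1(C,\mathcal End(E)(-p))=0$ for a smooth point $p$ of $C$. By semicontinuity, $\H^1(\PP^1,\mathcal End(\gamma^*E)(-1))=0$, which says that $\gamma^*E$ is balanced.
\end{proof}

\section{Realizable classes for distant nodes}

In this section, the nodes in $\Sigma$ are pairwise at distance at least three. Let $\Lambda$ be the set of their neighbors. Then $\Lambda$ is disjoint from $\Sigma$, and every $j\in\Lambda$ has exactly one neighbor in $\Sigma$. The projection $X_{\Sigma\cup\Lambda}\to X_\Lambda$ is the fiber product of the $\PP^1$-bundles $\PP(V_i)$ for $i\in\Sigma$.

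\begin{lemma}\label{lem:balanced}
Let $u_j$, for $j\in\Lambda$, be nonnegative rational numbers. There are a positive integer $m$ and a map $\gamma:\PP^1\to X_\Lambda$ such that $\deg\gamma^*\omega_j=mu_j$ for all $j\in\Lambda$ and $\gamma^*V_i$ is balanced for all $i\in\Sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gluing}, it suffices to find, for each $j\in\Lambda$, a curve along which all $V_i$ are balanced, $\omega_j$ has positive degree, and the other $\omega_{j'}$ with $j'\in\Lambda$ have degree zero.

Let $i$ be the marked neighbor of $j$, and let $e_i,e_j$ be the corresponding simple root vectors. Consider the principal homomorphism from $\mathrm{SL}_2$ to the rank two subgroup with nodes $i$ and $j$. It sends the standard nilpotent element $e$ to $e_i+e_j$, and it induces a map $\PP^1\to G/B$. The weights $\omega_i$ and $\omega_j$ have positive degree on this curve, and all other fundamental weights have degree zero. Let $\gamma$ be the projection of this curve to $X_\Lambda$.

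If $i'\in\Sigma$ is different from $i$, then $i'$ is adjacent to neither $i$ nor $j$. Thus $\gamma^*V_{i'}$ is globally generated of degree zero, and hence trivial.

On the fiber of $V_i$ at the base point, $e_i$ acts nontrivially and $e_j$ acts trivially. So $\gamma^*V_i$ is associated to a two-dimensional module for the Borel subgroup of $\mathrm{SL}_2$ on which $e$ acts nontrivially. Such a module is the standard representation of $\mathrm{SL}_2$ twisted by a character. Therefore $\gamma^*V_i$ is a twist of a trivial bundle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:far}]
Realizable classes are Lorentzian. Conversely, let $\eta=\sum a_{ij}[S_{ij}]$ be a nonzero Lorentzian class on $X_\Sigma$.

We first express the $\omega_i$ in terms of isotropic vectors. Adjoin to $N_\eta$ an orthogonal vector $v$ with $v^2=-h^2$, and put $F=h+v$. The enlarged space has one positive eigenvalue, and $F$ is an isotropic vector in its positive cone. For $i\in\Sigma$, the number $F\cdot\omega_i=h\cdot\omega_i$ is positive unless $\omega_i=0$ in $N_\eta$. In the latter case all $a_{ij}$ vanish, by \eqref{eq:numbers}. For $i\in\Sigma$ and $j\sim i$, define
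\[
u_j=\frac{a_{ij}}{F\cdot\omega_i},\qquad s_i=\frac12\sum_{j\sim i}c_{ij}u_j,\qquad N_i=\omega_i-s_iF,
\]
where $u_j=0$ if $\omega_i=0$ in $N_\eta$. By \eqref{eq:numbers}, we have $2s_iF\cdot\omega_i=\omega_i^2$, so $N_i^2=0$. Either $N_i=0$ or $N_i\cdot F>0$, so $N_i$ lies in the positive cone. The coefficients of $\eta$ are
\begin{equation}\label{eq:coefficients}
a_{ij}=u_j\,F\cdot N_i\quad(j\sim i),\qquad a_{ii'}=(N_i+s_iF)\cdot(N_{i'}+s_{i'}F)\quad(i'\in\Sigma\setminus\{i\}).
\end{equation}

Suppose that $\eta$ is rational, so that all of these numbers are rational. Choose $m$ and $\gamma$ as in Lemma~\ref{lem:balanced}. Then $\gamma^*V_i\simeq\OO(ms_i)^{\oplus2}$. Pulling back $X_{\Sigma\cup\Lambda}\to X_\Lambda$ along $\gamma$, we obtain a morphism
\[
\varphi:\PP^1\times(\PP^1)^\Sigma\longrightarrow X_{\Sigma\cup\Lambda},\qquad
\varphi^*\omega_j=mu_jH_0,\qquad\varphi^*\omega_i=H_i+ms_iH_0,
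\]
where $j\in\Lambda$, $i\in\Sigma$, and $H_0,H_i$ are the hyperplane classes of the factors.

Let $\xi$ be the class on the source for which $(H_0,H_i)$ has the same Gram matrix as $(F/m,N_i)$. By Theorem~\ref{thm:products}, the class $\xi$ is realizable over $\QQ$, and hence so is $\varphi_*\xi$. On $\varphi_*\xi$ we have $\omega_j^2=0$ for $j\in\Lambda$. Since this class is effective, its coefficients at $S_{ji}$ vanish for $i\sim j$. By \eqref{eq:numbers}, its coefficient at $S_{ij}$ is then $\omega_i\cdot\omega_j=u_jF\cdot N_i$, and its coefficient at $S_{ii'}$ is $\omega_i\cdot\omega_{i'}$. Comparing with \eqref{eq:coefficients}, we see that $\varphi_*\xi$ pushes forward to $\eta$.

For real $\eta$, approximate the $u_j$ by nonnegative rational numbers. Using Theorem~\ref{thm:products}, approximate the Gram matrix of $(F,N_i)$ by those of rational Lorentzian classes on $\PP^1\times(\PP^1)^\Sigma$. The construction above gives classes that are realizable over $\QQ$, with coefficients given by \eqref{eq:coefficients} for the approximating data. These classes converge to $\eta$.
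\end{proof}

\section{Realizable classes in two-step flag varieties}

We now treat the last two cases of Theorem~\ref{thm:flags}. In each, the argument depends on the sign of the square of the difference of the two fundamental weights.

\begin{proposition}\label{prop:134}
Conjecture~\ref{con:main} holds on $\Fl(1,3;4)$.
\end{proposition}

\begin{proof}
View $X=\Fl(1,3;4)$ as the hypersurface $\sum x_iy_i=0$ in $\PP^3\times\PP^3$, with hyperplane classes $\omega_1$ and $\omega_3$. A class $\eta$ is determined by the three numbers $\omega_1^2$, $\omega_1\cdot\omega_3$, $\omega_3^2$. Suppose that $\eta$ is nonzero and Lorentzian.

First let $(\omega_3-\omega_1)^2\le0$. Identify $\CC^4$ with $\CC^2\otimes\CC^2$, and consider the map
\[
(\PP^1)^3\longrightarrow X,\qquad(t,u,v)\longmapsto(t\otimes u,\ t^\perp\otimes v).
\]
It pulls $\omega_1$ and $\omega_3$ back to $H_0+H_1$ and $H_0+H_2$. Thus $\eta$ is the pushforward of the class with
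\[
H_0\cdot H_1=\tfrac12\omega_1^2,\qquad H_0\cdot H_2=\tfrac12\omega_3^2,\qquad H_1\cdot H_2=-\tfrac12(\omega_3-\omega_1)^2.
\]
This is a nef divisor class on $(\PP^1)^3$, so it is realizable over $\RR$.

Now let $(\omega_3-\omega_1)^2>0$. By symmetry, we may assume that $\omega_3-\omega_1\in\mathcal C$. By Theorem~\ref{thm:products}, the Gram matrix of $(\omega_1,\omega_3-\omega_1)$ is a limit of multiples of Gram matrices of pairs $(L,M)$ of globally generated line bundles on smooth projective surfaces $Y$.

For such a pair, choose four sections $x_i$ that generate $L$, and let $K$ be the kernel of $x:\OO_Y^{\oplus4}\to L$. The bundle $K\otimes L$ is the pullback of $\Omega^1_{\PP^3}(2)$, so it is globally generated. Hence $K\otimes L\otimes M$ is globally generated of rank three, and it has a nowhere vanishing section $y$. The pair $(x,y)$ maps $Y$ to $X$, and it pulls $(\omega_1,\omega_3)$ back to $(L,L\otimes M)$. Multiples of the resulting classes converge to $\eta$.
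\end{proof}

\begin{proposition}\label{prop:adjacent}
Conjecture~\ref{con:main} holds on $\Fl(a,a+1;n)$.
\end{proposition}

\begin{proof}
Write the points of $X=\Fl(a,a+1;n)$ as flags $S\subseteq T$. Let $\eta$ be a nonzero Lorentzian class, with coefficients
\[
x=a_{a,a-1},\qquad y=a_{a,a+1},\qquad y'=a_{a+1,a},\qquad z=a_{a+1,a+2}.
\]
Here $x=0$ if $a=1$, and $z=0$ if $n=a+2$. By \eqref{eq:numbers},
\[
\omega_a^2=x+y,\qquad\omega_a\cdot\omega_{a+1}=y+y',\qquad\omega_{a+1}^2=y'+z,
\]
and so $(\omega_{a+1}-\omega_a)^2=x+z-y-y'$.

\emph{Suppose that $x+z\le y+y'$.} Let $M$ be the variety of quadruples $(U,E,C,W)$ of subspaces of $\CC^n$, of dimensions $a-1$, $a+1$, $a$, $a+2$, such that
\[
U\subseteq E\subseteq W\qquad\text{and}\qquad U\subseteq C\subseteq W.
\]
This variety is smooth and projective, and the locus $M^\circ$ where $C\not\subseteq E$ is a dense $\mathrm{SL}_n$-orbit.

Let $\gamma:\PP^1\to M$ be a curve that meets $M^\circ$. Consider the ruled surface of pairs $(t,S)$ with $U(t)\subseteq S\subseteq E(t)$, and its rational map to $X$ given by $T=S+C(t)$. For general $t$, this identifies the pencil of subspaces $S$ between $U(t)$ and $E(t)$ with the pencil of subspaces $T$ between $C(t)$ and $W(t)$. After resolving the map, we obtain a class on $X$ with
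\[
(x,y,y',z)=(\deg U,\ \deg E,\ \deg C,\ \deg W),
\]
where the degrees are the Pl\"ucker degrees along $\gamma$. To see this for $x$ and $y$, map the ruled surface to $\Fl(a-1,a,a+1;n)$. There $\omega_{a-1}$ and $\omega_{a+1}$ are pulled back from $\PP^1$, while $\omega_a$ has degree one on the fibers, and \eqref{eq:numbers} applies. The argument for $y'$ and $z$ is the same, using $(C,T,W)$.

At a point of $M^\circ$, write $C=U+\langle c\rangle$ and $E=U+\langle e_1,e_2\rangle$. If $a>1$, choose a basis of $U$ and let $u$ be one of its vectors. If $n>a+2$, choose $f\notin W$. Moving one basis vector along a line, while fixing the others, gives rational curves in $M$ with the following degrees:
\[
\begin{array}{c|cccccc}
\text{motion}&e_1+tc&c+te_1&u+tc&u+te_1&e_1+tf&c+tf\\ \hline
x&0&0&1&1&0&0\\
y&1&0&1&0&1&0\\
y'&0&1&0&1&0&1\\
z&0&0&0&0&1&1
\end{array}
\]
The available columns generate the cone of effective classes with $x+z\le y+y'$. By Lemma~\ref{lem:gluing}, every rational point of this cone is realizable over $\QQ$. Hence $\eta$ is realizable over $\RR$.

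\emph{Suppose that $x+z>y+y'$.} By duality, we may assume that $D=\omega_{a+1}-\omega_a$ lies in the interior of $\mathcal C$. Then $z-y=D\cdot\omega_{a+1}>0$, so $n\ge a+3$.

Consider the class $\xi$ on $\Gr(a,n)\times\PP^2$ that has the same pushforward to $\Gr(a,n)$ as $\eta$, and for which the two nef generators have the Gram matrix of $(\omega_a,D)$. This class is Lorentzian, so it is realizable over $\RR$ by Theorem~\ref{thm:far}.

A smooth projective surface mapping to $\Gr(a,n)\times\PP^2$ carries a globally generated bundle $V$ of rank $a$ and a globally generated line bundle $L$. Their sum is generated by $n$ general sections, because $n\ge(a+1)+2$. The surjections
\[
\OO^{\oplus n}\longrightarrow V\oplus L\longrightarrow V
\]
define a map from the surface to $X$. A class on $X$ is determined by the Chern numbers of $S^\vee$ together with $\omega_a\cdot\omega_{a+1}$ and $\omega_{a+1}^2$. Therefore, applied to surfaces approximating $\xi$, this construction gives surfaces approximating $\eta$.
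\end{proof}

\section{Obstructions from unstable bundles}

We use Bogomolov's instability theorem in the following form \cite{Bogomolov}, \cite[Theorem 4.2]{Lazarsfeld}:
\begin{quote}
\emph{Let $V$ be a rank two bundle on a smooth projective surface with $c_1(V)^2>4c_2(V)$. Then there are line bundles $A,W$, a finite subscheme $Z$, and an exact sequence
\[
0\longrightarrow A\longrightarrow V\longrightarrow W\otimes\mathcal I_Z\longrightarrow0
\]
such that $(A-W)^2>0$ and $(A-W)\cdot H>0$ for every ample divisor $H$.}
\end{quote}
We also use a consequence of the Hodge index theorem. If $D,D',E$ are nef classes on a surface and $E^2>0$, then
\begin{equation}\label{eq:reverse}
(D\cdot D')\,E^2\le2\,(D\cdot E)(D'\cdot E).
\end{equation}
This follows by applying the Cauchy--Schwarz inequality to the components of $D$ and $D'$ in $E^\perp$.

\begin{lemma}\label{lem:small}
In Bogomolov's theorem, suppose that $V$ is globally generated, and put $\Omega=c_1(V)$ and $b=c_2(V)$. Then $W$ is nef, and
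\[
W\cdot\Omega\le b+W^2,\qquad W\cdot\Omega\le2b,\qquad W^2\le\frac{4b^2}{\Omega^2}.
\]
\end{lemma}

\begin{proof}
The line bundle $W$ is generated by global sections outside a finite set, so it is nef. In particular, $(A-W)\cdot W\ge0$. Since $\Omega=A+W$ and $b=A\cdot W+\operatorname{length}Z$, we have
\[
W\cdot\Omega-W^2=A\cdot W\le b,\qquad W\cdot\Omega=2A\cdot W-(A-W)\cdot W\le2b.
\]
The last inequality of the lemma follows from $W^2\,\Omega^2\le(W\cdot\Omega)^2$.
\end{proof}

We apply the lemma to $V_k$, first for a marked node and then for an unmarked one. In both propositions, all neighbors of $k$ are marked, and we write
\[
\Omega=\Omega_k,\qquad b=\int_\eta c_2(V_k).
\]

\begin{proposition}\label{prop:marked}
Let $k$ be marked, and let $\eta$ be realizable over $\RR$. If $b=0$, $\Omega^2>0$, and $\omega_k\cdot\Omega>0$, then
\[
\omega_k\cdot N\ge\Omega\cdot N\quad\text{for every nef class $N$ on $X_\Sigma$.}
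\]
\end{proposition}

\begin{proof}
Choose smooth projective surfaces $Y_\nu\to X_\Sigma$ and positive numbers $\lambda_\nu$ such that the classes $\lambda_\nu[Y_\nu]$ push forward to a sequence converging to $\eta$. Let $b_\nu$ be the second Chern number of $V_k$ on $Y_\nu$, so that $\lambda_\nu b_\nu\to0$. For large $\nu$, Bogomolov's theorem applies on $Y_\nu$ and gives $A_\nu$ and $W_\nu$. By Lemma~\ref{lem:small} and \eqref{eq:reverse}, we have on $Y_\nu$
\[
0\le W_\nu\cdot N\le4b_\nu\,\frac{N\cdot\Omega}{\Omega^2}.
\]
Hence $\lambda_\nu W_\nu\cdot N\to0$.

Consider the composition $A_\nu\to V_k\to\omega_k$. If it is zero, then $W_\nu\otimes\mathcal I_{Z_\nu}$ surjects onto the line bundle $\omega_k$. This forces $W_\nu\simeq\omega_k$, and so $\omega_k\cdot\Omega\le2b_\nu$ on $Y_\nu$. That is impossible for large $\nu$.

Thus $\omega_k-A_\nu$ is effective for large $\nu$, and
\[
\omega_k\cdot N\ge A_\nu\cdot N=\Omega\cdot N-W_\nu\cdot N\quad\text{on }Y_\nu.
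\]
Multiplying by $\lambda_\nu$ and taking the limit proves the assertion.
\end{proof}

\begin{proposition}\label{prop:unmarked}
Let $k$ be unmarked, and let $\eta$ be realizable over $\RR$. Fix a neighbor $i$ of $k$, and put
\[
D=c_{ki}\omega_i,\qquad R=\Omega-D,\qquad b_i=c_{ki}a_{ik}.
\]
If $\Omega^2>4b$ and $R^2>0$, then
\begin{equation}\label{eq:unmarked}
b_i\,R^2\le2\,(D\cdot R)\left(b-b_i+\frac{4b^2}{\Omega^2}\right).
\end{equation}
\end{proposition}

\begin{proof}
The two hypotheses are open conditions on $\eta$. Both sides of \eqref{eq:unmarked} are continuous and homogeneous of degree two. We may therefore assume that $\eta$ is the class of a smooth projective surface $Y\to X_\Sigma$.

Apply Bogomolov's theorem to $V_k$ on $Y$. Choose a birational morphism $Y'\to Y$, with $Y'$ smooth and projective, on which $\mathcal I_Z$ generates an invertible ideal $\OO(-E)$. The quotient $V_k\to W(-E)$ lifts $Y'$ to $X_{\Sigma\cup\{k\}}$, and $\omega_k$ pulls back to $W-E$. The class of the lift is effective, and its coefficient at $S_{ik}$ is still $a_{ik}$. By \eqref{eq:numbers},
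\[
W\cdot\omega_i=(W-E)\cdot\omega_i\ge a_{ik}.
\]
Thus $W\cdot D\ge b_i$, and Lemma~\ref{lem:small} gives
\[
W\cdot R=W\cdot\Omega-W\cdot D\le b-b_i+\frac{4b^2}{\Omega^2}.
\]
The classes $W,D,R$ are nef, so \eqref{eq:reverse} gives
\[
b_i\,R^2\le(W\cdot D)\,R^2\le2\,(W\cdot R)(D\cdot R).
\]
The last two displays imply \eqref{eq:unmarked}.
\end{proof}

\begin{example}\label{ex:135}
The class on $\Fl(1,3;5)$ from the introduction is
\[
\eta=[S_{12}]+3[S_{34}]+3[S_{13}].
\]
Its form has determinant $-6$, so $\eta$ is Lorentzian. For $k=2$ and $i=1$, we have $b=b_i=1$, $\Omega^2=10$, and $R^2=D\cdot R=3$. Inequality \eqref{eq:unmarked} reads $3\le12/5$. It therefore fails on a neighborhood of $\eta$, and the Lorentzian classes that are not realizable over $\RR$ have nonempty interior.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Recall that the Dynkin diagram is a tree.

\emph{Case (1).} Name two adjacent marked nodes $k$ and $j$ so that a third marked node lies on the side of $j$. Let $m$ be such a node at minimal distance from $j$. By Lemma~\ref{lem:restriction}, we may assume that the diagram is the path $k,j,l,\ldots,m$, where possibly $l=m$. Its marked nodes are $k,j,m$, and $\Omega=\Omega_k=c_{kj}\omega_j$. Consider a class with positive coefficients
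\[
\eta=a_{kj}[S_{kj}]+a_{jl}[S_{jl}]+a_{km}[S_{km}]+a_{jm}[S_{jm}],
\]
where the last term is omitted if $l=m$. By \eqref{eq:numbers}, we have $b=0$ and
\[
\omega_k^2=\omega_k\cdot\Omega=c_{kj}a_{kj},\qquad\Omega^2=c_{kj}^2c_{jl}a_{jl},\qquad\omega_k\cdot\omega_m=a_{km},\qquad\omega_m^2=0,
\]
and $\Omega\cdot\omega_m>0$. We can therefore choose the coefficients, and a positive multiple $N$ of $\omega_m$, so that the Gram matrix of $(\omega_k,\Omega,N)$ is
\[
\begin{pmatrix}5&5&2\\5&3&3\\2&3&0\end{pmatrix}.
\]
This matrix has determinant $3$ and a negative principal $2\times2$ minor, so its signature is $(1,2)$. Hence $\eta$ is Lorentzian. Since $\omega_k\cdot N=2<3=\Omega\cdot N$, Proposition~\ref{prop:marked} shows that $\eta$ is not realizable over $\RR$.

\emph{Cases (2) and (3).} In case (2), let $i$ and $j$ be the two marked nodes, with $j$ not a leaf, and let $k$ be their common neighbor. In case (3), let $i,j,j'$ be the leaves, and let $k$ be the central node. If $k$ is marked, then case (1) applies, so we assume that $k$ is unmarked.

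In case (2), choose a neighbor $l\ne k$ of $j$. By Lemma~\ref{lem:restriction}, we may assume that the diagram is the path $i,k,j,l$. Put
\[
\eta_0=\begin{cases}
[S_{ij}]+[S_{jl}]&\text{in case (2), if $l$ is unmarked,}\\
[S_{ij}]+[S_{jl}]+\frac12[S_{il}]&\text{in case (2), if $l$ is marked,}\\
[S_{ij}]+[S_{ij'}]+[S_{jj'}]&\text{in case (3).}
\end{cases}
\]
The Gram matrices of the marked fundamental weights are, respectively,
\[
\begin{pmatrix}0&1\\1&c_{jl}\end{pmatrix},\qquad
\begin{pmatrix}0&1&\frac12\\1&c_{jl}&1\\\frac12&1&0\end{pmatrix},\qquad
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}.
\]
Their determinants are $-1$, $1-c_{jl}/4>0$, and $2$. Each is nondegenerate with exactly one positive eigenvalue. It follows that
\[
\eta_\varepsilon=\eta_0+\varepsilon[S_{ik}]
\]
is Lorentzian for small $\varepsilon>0$.

For $\eta_\varepsilon$ we have $b=b_i=c_{ki}\varepsilon$. The numbers $R^2>0$ and $D\cdot R$ do not depend on $\varepsilon$, and $\Omega^2\ge R^2$. Thus the hypotheses of Proposition~\ref{prop:unmarked} on $\Omega^2$ and $R^2$ hold for small $\varepsilon$. The left side of \eqref{eq:unmarked} is a fixed positive multiple of $\varepsilon$, while the right side is $O(\varepsilon^2)$. So $\eta_\varepsilon$ is not realizable over $\RR$ when $\varepsilon>0$ is small.
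\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
In the three listed cases, the conjecture holds by Theorem~\ref{thm:far}, Proposition~\ref{prop:adjacent}, and Proposition~\ref{prop:134}.

Suppose that $X$ is not on the list. Then some difference $k_{i+1}-k_i$ is one or two. If it is one, then $r\ge3$, and Theorem~\ref{thm:near}(1) applies. If it is two and the corresponding nodes are not both leaves, then Theorem~\ref{thm:near}(2) applies. If they are both leaves, then $n=4$ and $X=\Fl(1,3;4)$, which is excluded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
For (1), the failure in rank at least three is Theorem~\ref{thm:near}(1), and rank one is trivial. In rank two, the effective cone is spanned by $[S_{12}]$ and $[S_{21}]$. Put $d=\dim G/B$, and consider the nonzero effective classes
\[
\big(t\omega_1+(1-t)\omega_2\big)^{d-2},\qquad0\le t\le1.
\]
They are realizable over $\RR$ by Bertini's theorem. Since $\omega_1^d=\omega_2^d=0$, the classes at $t=0$ and $t=1$ lie on the two boundary rays of the effective cone. By continuity, the family meets every ray of the cone.

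For (2), one direction is Theorem~\ref{thm:far}. For the other, Theorem~\ref{thm:near} applies unless two marked leaves have a common neighbor. Outside type $D$, this forces the diagram to have three nodes. They are then all marked, and Theorem~\ref{thm:near}(1) applies.
\end{proof}

\begin{remark}\label{rmk:open}
For simple $G$, the results above decide Conjecture~\ref{con:main} on every $G/P$ outside the following three families:
\begin{enumerate}[(1)]\itemsep 5pt
\item $G$ has rank at least three and is not of type $A$, and exactly two nodes are marked, which are adjacent.
\item $G$ has type $B_3$ or $C_3$, and exactly the two leaves are marked.
\item $G$ has type $D$, and the only pair of marked nodes at distance less than three is a pair of leaves.
\end{enumerate}
We do not have a classification within these families. Among products, we do not know whether the conjecture holds on $\Fl(1,2;3)\times\PP^1$.
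\end{remark}

\section{Realizability in fourfolds}

The obstruction on $S^{[2]}$ has a different source. Every irreducible surface lifts to the double cover of $S^{[2]}$, where the Hodge index theorem applies to more divisors.

\begin{proof}[Proof of Theorem~\ref{thm:fourfold}]
If $\eta$ is a counterexample on $S^{[2]}$, then $\eta\times[\mathrm{point}]$ is a counterexample on $S^{[2]}\times\PP^m$. We may therefore assume that $m=0$.

Let $g:Z\to S\times S$ be the blowup of the diagonal, with exceptional divisor $E$, and let $f:Z\to S^{[2]}$ be the finite flat double cover. Write $p_1,p_2$ for the projections of $S\times S$, and $\sigma$ for the involution exchanging the factors. Choose very ample curves $C_1,C_2,C_3$ that are linearly independent in $\NS(S)_\QQ$, and put
\[
\beta=\sum_{i<j}p_1^*C_i\cdot p_2^*C_j,\qquad\eta=f_*g^*\beta.
\]

The class $\eta$ is universally pseudoeffective. Indeed, since $f$ is finite and flat, the pullback of $\eta$ to a smooth projective variety $T\to S^{[2]}$ is the pushforward of the pullback of $g^*\beta$ to $T\times_{S^{[2]}}Z$. The latter is a sum of products of basepoint-free divisors, so it is effective.

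Next we check the index condition. Since $\H^1(S,\QQ)=0$, every real $(1,1)$-class on $S^{[2]}$ pulls back to $g^*(p_1^*x+p_2^*x)+tE$ for some $x\in\H^{1,1}(S)_\RR$ and $t\in\RR$. The class $g_*(E^2)$ is minus the class of the diagonal. Hence the square of this $(1,1)$-class on $\eta$ is
\[
2\sum_{i<j}(x\cdot C_i)(x\cdot C_j)-t^2\sum_{i<j}C_i\cdot C_j.
\]
This quadratic form has exactly one positive eigenvalue.

Suppose that $\lambda_\nu[Y_\nu]\to\eta$ for irreducible surfaces $Y_\nu$ and positive numbers $\lambda_\nu$. Choose a component $Y_\nu'$ of $f^{-1}(Y_\nu)$ that maps onto $Y_\nu$, say with degree $e_\nu$. Put $\beta_\nu=(\lambda_\nu/e_\nu)\,g_*[Y_\nu']$. Then
\[
\beta_\nu+\sigma_*\beta_\nu=\lambda_\nu\,g_*f^*[Y_\nu]\longrightarrow\beta+\sigma_*\beta.
\]
The classes $\beta_\nu$ are effective and have bounded degree with respect to a $\sigma$-invariant ample class. After passing to a subsequence, their intersection forms on $\NS(S)_\RR\oplus\NS(S)_\RR$ converge to a form $Q$. By the Hodge index theorem, $Q$ has at most one positive eigenvalue.

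The degrees of $\beta_\nu$ on the fibers of $p_1$ and $p_2$ are nonnegative. Their sum tends to zero, because both degrees vanish for $\beta$. Thus $Q$ vanishes on each of the two summands, and it has the block form
\[
Q=\begin{pmatrix}0&\phi\\ \phi^T&0\end{pmatrix}.
\]
The number of positive eigenvalues of $Q$ equals the rank of $\phi$, so $\phi$ has rank at most one. On the other hand,
\[
(\phi+\phi^T)(x,y)=\int_{\beta+\sigma_*\beta}p_1^*x\cdot p_2^*y=\sum_{i\ne j}(x\cdot C_i)(y\cdot C_j),
\]
and this form has rank three. This contradiction shows that $\eta$ is not realizable over $\RR$.
\end{proof}

\begin{thebibliography}{HHMWW}

\bibitem[Bog79]{Bogomolov}
F.~Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. \textbf{13} (1979), 499--555.

\bibitem[CR25]{CR}
I.~Coskun and J.~Ross, \emph{Realization of cohomology classes in Grassmannians}, arXiv:2509.03747.

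\bibitem[DL26]{DL}
C.~Ding and Q.~Li, \emph{Homological rigidity and Schur rigidity of Schubert varieties in rational homogeneous spaces}, arXiv:2607.18593.

\bibitem[FL17]{FL}
M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes}, Algebr. Geom. \textbf{4} (2017), 1--28.

\bibitem[HHMWW]{HHMWW}
D.~Huang, J.~Huh, M.~Micha\l ek, B.~Wang, and S.~Wang, \emph{Realizations of homology classes and projection areas}, arXiv:2505.08881.

\bibitem[Huh26]{Huh}
J.~Huh, \emph{Volume polynomials}, arXiv:2601.13249.

\bibitem[Kle74]{Kleiman}
S.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[Kol96]{Kollar}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, Berlin, 1996.

\bibitem[Laz97]{Lazarsfeld}
R.~Lazarsfeld, \emph{Lectures on linear series}, Complex algebraic geometry (Park City, 1993), Amer. Math. Soc., 1997, arXiv:alg-geom/9408011.

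\bibitem[LSY24]{LSY}
Y.~Liu, A.~Sheshmani, and S.-T.~Yau, \emph{Multi-rigidity of Schubert classes in partial flag varieties}, arXiv:2410.21726.

\bibitem[Nad26]{Nader}
N.~Nader, \emph{Realizability of cohomology classes in orthogonal Grassmannians}, arXiv:2609.36078.

\bibitem[Rei88]{Reider}
I.~Reider, \emph{Vector bundles of rank $2$ and linear systems on algebraic surfaces}, Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[RT12]{RT}
C.~Robles and D.~The, \emph{Rigid Schubert varieties in compact Hermitian symmetric spaces}, Selecta Math. (N.S.) \textbf{18} (2012), 717--777.

\bibitem[Zen26]{Zeng}
X.~Zeng, \emph{Inequalities for intersection numbers from Hodge--Riemann relations}, arXiv:2611.17841.

\end{thebibliography}

\end{document}
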